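\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}^1}

\title{The existence problem for spin Hurwitz covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Hurwitz existence problem for spin covers whose source has positive genus. Every branch datum of positive genus with odd local degrees is realised by a connected cover and, outside an explicit list, by covers of both parities. Over $\PP$ the list consists of degree three, two families in genus one and a single datum in genus two. As an application, we determine which parity functions on a tropical spin cover have non-zero multiplicity.
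\end{abstract}
\maketitle

\section{Introduction}
We determine which branch data and which parities occur for spin Hurwitz covers with a source of positive genus. A spin Hurwitz number is the difference between a count of even covers and a count of odd covers. Our goal is to decide when each of the two counts is non-zero.

\paragraph{\textbf{Classical theory.}}
The Hurwitz existence problem asks which collections of partitions satisfying the Riemann--Hurwitz condition come from a connected cover. For targets of positive genus all of them do \cite{EKS}. For $\PP$ there are exceptions, and the problem is open. It is solved when one partition has at most two parts \cite{EKS,BP}, and Song, Wen and Zhang recently settled prime degree \cite{SWZ}. A conjecture of Zieve predicts realisability for a large class of data in any degree. It has been reduced to three branch points \cite{LSXYZ}.

\paragraph{\textbf{Spin theory.}}
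Let $\theta$ be a theta characteristic on a curve $X$, and let $f\colon C\to X$ have odd local degrees and ramification divisor $R_f$. The \emph{parity} $p(f)$ is the parity of the theta characteristic $\theta_f=f^*\theta\otimes\mathcal O(R_f/2)$. Serre related it to lifting the monodromy to the double cover of the alternating group \cite{Ser}. Fried showed that both parities occur when $X=\PP$, all local monodromies are $3$-cycles, the degree is at least $4$ and the genus is positive \cite{Fri}. For an elliptic target with odd $\theta$ the question concerns periods of abelian differentials, see Chen and Faraco \cite{CF} and the work of Le Fils cited there.

The signed count was introduced in \cite{EOP} and expressed through characters in \cite{Gun}. These character sums have terms of both signs, so they do not show which parities occur. The same issue arises in the tropical theory of Cobigo and Hahn \cite{CH}. There each vertex contributes a count of covers of one fixed parity, and whether a parity function is admissible is left implicit in the multiplicity.

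\subsection{Results}
An \emph{odd datum} is a collection of partitions $\mu_1,\dots,\mu_n\neq(1^d)$ of $d$ into odd parts. Its genus $g$ is the source genus given by the Riemann--Hurwitz formula. A \emph{realisation} is a connected cover with these profiles and no other branching.

\begin{theorem}\label{thmA}
Every odd datum over $\PP$ of genus $g\ge1$ is realisable. It has realisations of both parities, except in the following cases.
\begin{enumerate}[(1)]
\item For $d=3$, all realisations have parity $g \bmod 2$.
\item For $(3^t),(3^t),(3^t)$, all realisations are odd.
\item For $(5,3^{t-2},1),(3^t),(3^t)$, all realisations are even.
\item For $(3,1,1,1),(3,3),(3,3),(3,3)$, all realisations are even.
\end{enumerate}
\end{theorem}

In particular, Zieve's conjecture holds for odd data of positive genus, in every degree. In genus $0$ every cover is even, so only the classical problem remains, and we do not treat it.

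\begin{theorem}\label{thmB}
Let $X$ have genus $h\ge1$ and let $d\ge2$. Every odd datum, including the empty one, is realisable. Both parities occur, except in the following cases.
\begin{enumerate}[(1)]
\item For $h=1$ and $n=0$, with $\theta$ odd or $d$ odd, the parity is that of $\theta$.
\item For $h=1$ and $g=2$, with $\theta$ odd, the parity is odd.
\end{enumerate}
\end{theorem}

The tropical consequence is Corollary~\ref{cortrop}.

\paragraph{\textbf{Strategy.}}
The main case is that of three branch points, where a cover is a triangulation with prescribed vertex degrees. We grow it as a tube with three unfinished vertices. Their missing degrees perform a walk in $\mathbb Z^3$, and the difficulty is that two vertices may be completed at the same moment. Oddness of the parts confines this to a few states, and we give a way out of each. We then choose the first steps of the walk so that a surgery reverses the parity.

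\subsection{Overview}
Section~\ref{secpre} contains the classical input and the surgeries. In Section~\ref{secwalk} we turn walks into covers, and in Section~\ref{seccomp} we show that walks can be completed. Section~\ref{secthree} treats three branch points. Section~\ref{secmain} proves the two theorems and gives the tropical application.

\section{Preliminaries}\label{secpre}

\subsection{Notation and classical results}
Put $v(\mu)=d-\ell(\mu)$, where $\ell$ is the number of parts. Then $2g-2=d(2h-2)+\sum v(\mu_i)$. In this subsection a datum may have even parts, and $g$ is any non-negative integer.

\begin{theorem}\label{classical}
Let the target be $\PP$.
\begin{enumerate}[(a)]
\item \cite[Proposition 5.2]{EKS} A datum containing $(d)$ is realisable.
\item \cite[Theorem 3.1]{BP} The datum $(3,3),(3,3),(4,2)$ is not realisable. Any other non-realisable datum containing a partition with two parts is of one of three kinds:
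\begin{itemize}
\item it has $d\ge6$ and contains $(2^{d/2})$;
\item it is $(2,2),\dots,(2,2),(3,1)$;
\item it is a genus $0$ datum $(a^k),(k+1,1,\dots,1),(ja,(k-j)a)$ with $a\ge2$.
\end{itemize}
\item \cite[Lemma 4.2]{EKS} If $v(\mu)+v(\mu')<d$, there are permutations of types $\mu,\mu'$ whose product has a type $\nu$ with $v(\nu)=v(\mu)+v(\mu')$.
\end{enumerate}
\end{theorem}

In (c), each component of the corresponding cover is a sphere, totally ramified over the third point. Hence $\nu$ is odd if $\mu$ and $\mu'$ are.

\subsection{Parity and winding numbers}
The parity is the Arf invariant of the quadratic form $q$ on $H_1(C,\mathbb Z/2)$ attached to $\theta_f$ \cite{Ati,Joh}. A simple closed curve $\lambda$ has $q(\lambda)=1$ exactly when its tangent field has a single-valued square root in $\theta_f^{-1}$.

Let $\eta$ be the square of a meromorphic section of an odd power of $\theta$. Then $f^*\eta$ has the same property for $\theta_f$. For $\lambda$ avoiding its zeros and poles we get, as in \cite{KZ},
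\[
q(\lambda)=1+\operatorname{ind}\lambda \pmod 2,
\]
where $\operatorname{ind}\lambda$ is the winding number of $f^*\eta(\lambda')$. If simple closed curves $\delta,\lambda$ cross once and $q(\delta)=1$, then
\begin{equation}\label{split}
p(f)=q(\lambda)+\operatorname{Arf}\big(q|_{\langle\delta,\lambda\rangle^\perp}\big).
\end{equation}

The next lemma expresses as surgeries two signs familiar from spin topological field theory \cite{Gun} and from the degeneration formula of \cite{LP}.

\begin{lemma}\label{switch}
The following operations preserve the branch datum and reverse the parity.
\begin{enumerate}[(a)]
\item \emph{Cross-gluing.} Let $\delta_1,\delta_2\subset C$ be disjoint, homologically independent simple closed curves with $q=1$, identified by a homeomorphism over $X$. We allow $C$ to have two components, with one curve on each. Cut along both curves and reglue crosswise. The result is connected.
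\item \emph{Twisting.} Let $\delta\subset C$ be non-separating and cover, with even degree, a simple closed curve of odd index in $X$. Cut along $\delta$ and reglue after a rotation by one sheet.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose disjoint curves $\lambda_1,\lambda_2$ dual to $\delta_1,\delta_2$, crossing them at corresponding points. The two pairs contribute $q(\lambda_1)+q(\lambda_2)$ to the parity. After regluing, the $\lambda_i$ fuse into a curve $\lambda$ that crosses each new seam once. Indices add, so $q(\lambda)=q(\lambda_1)+q(\lambda_2)+1$. The form on the complement of the four original curves is unchanged. If $C$ was connected, one hyperbolic plane remains. It contains the sum of the two seams, on which $q$ vanishes, so it contributes $0$.

(b) The index of $\delta$ is even, so $q(\delta)=1$. The rotation changes the index of a dual curve by an odd number. Apply \eqref{split}.
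\end{proof}

\subsection{Triangulations and strips}
A cover of $\PP$ branched over three points is an oriented surface glued from $2d$ triangles, each with vertices of colours $1,2,3$. A vertex of \emph{degree} $k$ has $2k$ corners, and the degrees in colour $i$ form $\mu_i$. A triangle has sign $+$ or $-$ according to the cyclic order of its colours. An edge receives the colour that its endpoints do not have.

The cubic differential $\eta=dz^3/z^2(z-1)^2$ makes the triangles equilateral. Hence a simple cycle of edges with $t_x$ triangles on its left at the vertex $x$ has
\begin{equation}\label{turn}
q=1+\tfrac12\sum_x(3-t_x).
\end{equation}

A \emph{strip} is a simple cycle of adjacent triangles. Its core curve has $q=1+\frac12(\#\text{left turns}-\#\text{right turns})$. An \emph{$S$-strip} crosses edges of colours $1,2,3,1,2,3$. A \emph{$D_j$-strip} crosses edges of colours $j,i,j,k$, where $\{i,j,k\}=\{1,2,3\}$. Both have $q=1$. Two disjoint independent strips of the same kind can be cross-glued, and the result again contains strips of that kind.

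We use three elementary constructions.
\begin{itemize}
\item \emph{The torus $\Theta$} realises $(3),(3),(3)$. Its six triangles form an $S$-strip. Omitting the two triangles at an edge of colour $j$ leaves a $D_j$-strip.
\item \emph{Trisection} divides an edge into three and joins the two new vertices to both opposite corners. The new vertices have degree $2$, and the degree rises by $1$ at each opposite corner. A $D_j$-strip survives trisection of an edge of colour other than $j$ that it crosses: it now crosses an outer third.
\item \emph{A handle} is made by removing two triangles of opposite signs and joining their boundaries by an $S$-strip. The degree rises by $1$ at each of the six corners. If the two triangles shared an edge of colour $j$, this edge and three consecutive edges inside the handle define a $D_j$-strip. It crosses the core of the handle once.
\end{itemize}

\section{Covers via lattice walks}\label{secwalk}

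\subsection{States and moves}
Fix an odd datum $(\mu_1,\mu_2,\mu_3)$ of genus $g\ge1$. Its \emph{stock} consists of the parts of each $\mu_i$, coloured $i$, and $2g-2$ uncoloured tokens $N$. By Riemann--Hurwitz it has $d$ elements. A part equal to $1$ is a \emph{leaf}, written $L_i$. The other parts are \emph{blocks}, and a block is \emph{large} if it is at least $5$.

A \emph{state} is a vector $r\in\mathbb Z^3$, and $|r|$ is the sum of its entries. Using a part $k$ of colour $i$ adds $ke_i-(1,1,1)$ to the state, and using $N$ adds $-(1,1,1)$. The whole stock adds $0$. A \emph{closed walk} begins at a permutation $r^0$ of $(0,1,2)$ and uses the whole stock. Unless stated otherwise, $r^0=(0,1,2)$.

Along the walk we maintain a triangulated surface with an \emph{active} triangle $abc$ and some marked triangles. The \emph{demand} of a vertex is its prescribed degree minus its present degree, where a mark counts $1$ at each corner. The active vertices have demands $r_1,r_2,r_3$, and all other vertices have demand $0$. We begin with a sphere made of two triangles, whose vertices are given the demands $r^0$.

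\emph{Insertion.} Slit the edge of colour $i$ of the active triangle. Fill the slit with two triangles at a new vertex of colour $i$ and degree $1$. For a leaf, the active triangle stays the same. For a block we require $r_i=0$, and either new triangle becomes active.

\emph{Marking.} The move $N$ marks the active triangle. The move $N^*$ marks a \emph{twin}, that is, another triangle with the same vertices and the opposite sign. Each uses one token $N$. A twin exists directly after the insertion of a block.

The remaining moves glue in a closed surface. We remove the active triangle and an entry triangle of the new surface, and identify their boundaries. An entry vertex of degree $m$ lowers a demand by $m-1$. An exit triangle then becomes active. New blocks of colours $1,2,3$, and their vertices, are denoted $\alpha,\beta,\gamma$. Colours may be permuted throughout.

\emph{The move $O$} glues in an octahedron, with entry $abc$ and opposite exit $\alpha\beta\gamma$. We may mark some of its six other triangles. Those with one Greek letter, and the exit, have the sign of the old active triangle. Those with two Greek letters have the opposite sign.

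\emph{The move $H$} glues in $\Theta$. It uses two tokens $N$ and subtracts $(2,2,2)$.

\emph{The moves $G,G',G''$} also use two tokens $N$. Choose a $D_j$-strip in $\Theta$ with $j\in\{1,2\}$, and trisect the edge of colour $3$ that it crosses. For $G$, enter at one of the two old triangles outside the strip, and exit at a triangle on the middle third. For $G'$, exchange entry and exit. The effects are
\[
G\colon(2,2,z)\mapsto(\alpha-2,\beta-2,z-4),\qquad
G'\colon(1,1,z)\mapsto(\alpha-3,\beta-3,z-4).
\]
For $G''$, take $G'$ with $j=2$, $z=4$ and $\beta=3$. Trisect also the edge of colour $1$ crossed by the strip, which has $\alpha$ on both sides, and exit on its middle third. With the two new vertices $\beta',\gamma$ this gives
\[
G''\colon(1,1,4)\mapsto(\alpha-5,\beta'-2,\gamma-2).
\]
In these three moves the entry triangle has a twin, whose sign is that of the old active triangle. They may therefore follow a move $N$, with the twin taking over the mark. Otherwise a move $N$ is always followed by the insertion of a block, or ends the walk.

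\subsection{Closing a walk}
Insertion of a block and the moves $H,G,G',G''$ are \emph{free}: the new active triangle can be given either sign, and it has a twin. The free moves cut the walk into \emph{stretches}. The \emph{charge} of a stretch is the sum of the signs of its marks, relative to the active triangle. A closed walk is \emph{balanced} if the free choices can be made so that there are equally many marks of each sign.

A balanced closed walk gives a realisation, as follows. All our walks replace the three initial vertices. Delete the initial vertex of demand $0$ with its two triangles, leaving a digon. Slit the corresponding edge of the last active triangle, and glue the two digons orientably. The final demands are $r^0$, so all degrees are now correct. Finally, join the marked triangles in pairs by handles.

For $r^0=(0,1,2)$, the four triangles created by the first two blocks form a $D_2$-strip, the \emph{base strip}. It is parallel to the closing digon, hence non-separating.

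\begin{lemma}\label{both}
A balanced closed walk yields realisations of both parities in each of these situations.
\begin{enumerate}[(S1)]
\item There are two handles, or one handle followed by an unmarked move $O$.
\item We have $r^0=(0,1,2)$, and a $D_2$-strip disjoint from the base strip lies in a copy of $\Theta$ or crosses the core of a handle once.
\item The walk begins with a large block $\alpha$, a block $\beta$ and a leaf $L_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (S1) there are two independent $S$-strips. In (S2) the strip is independent of the base strip, because it crosses once a curve that misses the latter. In both cases apply Lemma~\ref{switch}(a).

In (S3), the part built after the leaf is bounded by the closing digon and by two edges $e,e'$ joining $\alpha$ to $\beta$. The leaf can be placed on either edge. Take a curve $\lambda$ along the tube that crosses the base strip and $e$ once and misses $e'$. A leaf on $e$ adds two turns in the same direction to $\lambda$, and a leaf on $e'$ adds none. The rest of a homology basis can be chosen in the later part. Apply \eqref{split}.
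\end{proof}

For (S2), note that the strips in $G,G',G''$ avoid both possible exits. Preserving a $D_2$-strip in $H$ fixes the exit. This costs no freedom if $H$ directly follows the insertion of a block, or if it leads to a state with a zero entry.

\section{Completing a walk}\label{seccomp}
A \emph{configuration} is a state $r$ together with a stock $M$ that takes $r$ to $r^0$. Let $n_L$ and $n_N$ count the leaves and the tokens $N$ in $M$. The parts of colour $i$ in $M$ have sum $|M|+r_i^0-r_i$. Since $r^0_i-r^0_j\in\{\pm1,\pm2\}$, we obtain the following facts.
\begin{enumerate}[(C1)]
\item If $M$ has no block of colour $i$, then at most $r_i$ of its elements differ from $L_i$.
\item Suppose $M$ has no leaves of colours $i,j$. If $r_i\equiv r_j$ modulo an odd $p\ge3$, some block of one of these colours is not divisible by $p$. In particular, if $r_i=r_j$, there are blocks of colours $i$ and $j$ with different values.
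\item We have $2n_L+3n_N=|r|-3+\sum_{\text{blocks }k}(k-3)$. In particular, $|r|$ is odd exactly when $n_N$ is even.
\end{enumerate}

\begin{definition}
A configuration is \emph{good} if the following hold.
\begin{enumerate}[({A}1)]
\item The state is non-negative, has at most one zero entry, and is not a permutation of $(1,1,0)$.
\item If $n_L>0$, then $|r|$ is odd.
\item Suppose $r\ne(1,1,1)$, $r_i=r_j$ for some $i\ne j$, and $M$ has no leaves of colours $i,j$. Then $n_N>0$ and $r$ is not a permutation of $(1,1,3)$.
\end{enumerate}
\end{definition}

If (A1) holds and $n_L=n_N=0$, then (C3) gives $|r|=3$ and shows that all blocks equal $3$. By (C2),
\begin{equation}\label{end}
r \text{ is then a permutation of } (0,1,2).
\end{equation}
So without leaves, goodness just means (A1) and that $r$ is not a permutation of $(1,1,3)$.

\begin{proposition}\label{complete}
From every good configuration there is a sequence of moves that uses all of $M$.
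\end{proposition}

It suffices to pass from a good configuration with $M\ne\emptyset$ to a good configuration with smaller stock. We do so in the next two subsections.

\subsection{Stocks without leaves}
Up to permutation, the table lists all good states. Triangles written after $O$ are marked. The last column gives the contribution to the charge.

\begin{center}\small
\begin{tabular}{rlllr}
&state&move&new state&\\\hline
1&$(0,y,z)$&insert $\alpha$&$(\alpha-1,y-1,z-1)$&\\
2&$(1,y,z)$, $y\ge2$, $z\ge3$&$N$&$(0,y-1,z-1)$&$+1$\\
3&$(x,y,z)$, $x\ge2$, $y,z\ge3$,&$H$&$(x-2,y-2,z-2)$&\\
&\quad except rows 8 and 14&&&\\
4&$(1,1,1)$&$O$&$(\alpha-2,\beta-2,\gamma-2)$&$0$\\
5&$(2,2,2)$&$O$; $ab\gamma$, $\alpha\beta c$&$(\alpha-3,\beta-3,\gamma-3)$&$0$\\
6&$(1,1,2)$&$O$; $\alpha\beta c$&$(\alpha-3,\beta-3,\gamma-2)$&$-1$\\
7&$(2,2,1)$&$O$; $ab\gamma$&$(\alpha-2,\beta-2,\gamma-3)$&$+1$\\
8&$(3,3,2)$&$N^*$, then row 7&$(\alpha-2,\beta-2,\gamma-3)$&$0$\\
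9&$(2,2,3)$, $\beta\ge5$&$O$; $a\beta c$, $\alpha b\gamma$, $\alpha\beta c$&$(\alpha-4,\beta-4,\gamma-3)$&$-1$\\
10&$(2,2,3)$, $\beta=3$&$O$; $a\beta c$, $\alpha bc$&$(\alpha-3,0,\gamma-2)$&$+2$\\
11&$(2,2,4)$&$G$&$(\alpha-2,\beta-2,0)$&\\
12&$(1,1,z)$, $z\ge4$&$G'$&$(\alpha-3,\beta-3,z-4)$&\\
13&$(1,1,4)$, see below&$G''$&$(\alpha-5,1,\gamma-2)$&\\
14&$(3,3,5)$; $(2,2,z)$, $z\ge5$&$N$, then row 11, 12 or 13&&$+1$\\\hline
\end{tabular}
\end{center}

We now choose the blocks. In row 1 a block exists by (C1). When $r_1=r_2$, use (C2) to choose $\alpha\ne\beta$, naming the colours so that $\alpha>\beta$. Then $\alpha\ge5$ gives $|M|\ge r_1+3$, so (C1) provides $\gamma$ in rows 4--10. There are two modifications.
\begin{itemize}
\item In rows 4 and 5, take the largest block of each colour. By (C2), at most one of them equals $3$.
\item At $(1,1,4)$, use row 12 with $\alpha,\beta$ both large if this is possible. Otherwise we may assume that colour $2$ has only threes, and we use row 13. By (C2) with $p=3$ there are large $\alpha$ and $\gamma$. Then $|M|\ge7$, so colour $2$ has the two threes required.
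\end{itemize}
With these choices, each new state satisfies (A1) and is not a permutation of $(1,1,3)$. There are enough tokens $N$, because (C3) applied after the move gives $3n_N\ge-2$.

Row 8 needs a twin. The state $(3,3,2)$ arises only from a free move. Indeed, every other row ends with a zero entry, with entries of equal parity, or with distinct entries. The steps and openings below end with a zero entry, with $|r|$ odd, or with an insertion.

\subsection{Stocks with leaves}
Now $|r|$ is odd and $n_N$ is even.

\emph{Case 1: a zero entry.} Write $r=(x,0,w+1)$ with $x,w$ odd. If colour $2$ has no block, then $M$ consists of leaves $L_2$ by (C1), and we insert them. Otherwise insert a block $\beta$, reaching $(x-1,\beta-1,w)$. Some choice of $\beta$ is good unless $n_N=0$, all leaves have colour $3$, and all blocks of colour $2$ equal $p:=x$.

In that situation we continue from $(p-1,p-1,w)$ by a division with remainder, in the spirit of the weighted trees of \cite{PZ}. By (C2) there is a block $\alpha=jp+\rho$ with $0<\rho<p$. The remaining blocks of colour $2$ have sum at least $\alpha-2$, so there are at least $j$ of them. To \emph{attach} such a block, insert it on an edge $\alpha c$, and insert $p-1$ leaves on the edge joining it to $\alpha$. This completes the new vertex, adds $p$ to the degree of $\alpha$, and adds $1$ to that of $c$.
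\begin{itemize}
\item If $j<w$, insert $\alpha$ on $bc$ without making it active. Put $\rho-1$ leaves on $\alpha b$ and attach $j$ blocks. This completes $\alpha$ and gives $(p-1,p-1-\rho,w-j-1)$. The sum is odd, so at most one entry vanishes.
\item If $j\ge w$, a block $\gamma$ exists by (C1). Insert $p-2$ leaves to reach $(1,1,w)$, apply $O$, and attach $w-1$ blocks to complete $c$. This gives $(\alpha-2-(w-1)p,\,p-2,\,\gamma-2)$.
\end{itemize}
In both cases the new state has $r_1>r_2$ and $|r|\ge3$. By (C3) there were enough leaves, and the new configuration is good.

\emph{Case 2: $r=(1,1,1)$.} The three colour sums are $|M|-1$, $|M|$ and $|M|+1$. If some colour had no block, the other two would have at most one part together, by (C1). One sum would vanish, so $|M|=1$, which contradicts the other two sums being positive. Hence $O$ is available. At most one pair of colours has no leaves, and in such a pair we choose different blocks by (C2). The result is good.

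From now on all entries are positive and $r\neq(1,1,1)$.

\emph{Case 3: there are leaves of two colours}, say $2$ and $3$. The move $L_2$ can fail to be good only if $r_1=r_3=1$, or if $r_1-1=r_2$ and only leaves $L_3$ remain. The same holds with $2$ and $3$ exchanged. If both moves fail, then $r=(x+1,x,x)$ with $x$ even, there are exactly two leaves, and $n_N=0$. Using both would give $(x-1,x-1,x-1)$, contradicting \eqref{end}.

\emph{Case 4: all leaves have colour $3$.} If $r_1=r_2$, then (A3) gives $n_N\ge2$ and $r\ne(1,1,3)$, and we choose $\alpha>\beta$ by (C2). Proceed as follows.
\begin{itemize}
\item At $(1,1,z)$ with $z\ge5$, use $G'$.
\item At $(2,2,3)$, a block $\gamma$ exists by (C1). If $\beta=3$, use row 10. Otherwise use $L_3$ and $O$, and glue $\Theta$ into the triangle $\alpha\beta c$. This gives $(\alpha-4,\beta-4,\gamma-2)$.
\item At any other state, use $L_3$.
\end{itemize}
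The result is good unless we have used the last leaf and reached $(3,1,1)$, up to exchanging colours $1$ and $2$. We then came from $(4,2,1)$, or from $(2,2,3)$ with $\beta\ge5$. The stock at $(3,1,1)$ contains a token $N$ by \eqref{end}, and blocks $\beta'\ne\gamma'$ by (C2). So we keep the leaf and go to $(3,1,0)$ instead, by row 2 or row 9. Inserting $\gamma'$, $\beta'$ and the leaf gives the good state $(0,\beta'-2,\gamma'-2)$.

This proves Proposition~\ref{complete}. \qed

\subsection{Charges}
Rows 6--9 end with distinct entries, so at most row 2 intervenes before the next free move. Rows 2, 10 and 14 make the last marks of their stretch. Hence each stretch of the completion has charge $-1,0,1$ or $2$. Charge $2$ occurs in only two ways:
\begin{itemize}
\item row 7 followed by row 2, where $\beta=3$ and $\alpha,\gamma$ are large;
\item row 10, where $\beta=3$, $\alpha$ is large, and $c$ has demand $3$ and so is also large.
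\end{itemize}
If the completion starts directly after $N^*$, the current stretch has an additional $-1$. All charges still lie in $[-2,2]$.

The total number of marks is even, so the number of stretches of odd charge is even. Charges $\pm2$ cancel in pairs, and a leftover one cancels against two odd charges. This proves the following.

\begin{lemma}\label{balance}
Such a closed walk is balanced if some stretch has odd charge, or if no stretch has charge $\pm2$.
\end{lemma}

\section{Three branch points}\label{secthree}

\subsection{The general case}
\begin{proposition}\label{general}
Every odd datum $(\mu_1,\mu_2,\mu_3)$ with $g\ge1$ has a balanced closed walk. If at most one $\mu_i$ is of the form $(3^t)$, both parities occur.
\end{proposition}
\begin{proof}
If two profiles equal $(3^t)$, apply Proposition~\ref{complete} at $r^0$. Charge $2$ cannot occur.

Otherwise we specify an opening that ends in a good configuration, and complete it by Proposition~\ref{complete}. A number in an opening means insertion of that block in the colour whose demand is $0$. While a token $N$ remains, (C1) guarantees a block of that colour. We rename colours freely, and we use the first of the following cases that applies.

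\emph{Case 1: $g=1$, or only one colour has large blocks.} There is a large block in one colour and a leaf in another. Open with $\alpha,\beta,L_3$, reaching $(\alpha-3,\beta-2,0)$. Charge $2$ cannot occur, and (S3) applies.

\emph{Case 2: only colours $1$ and $3$ have large blocks, and these all equal $5$.} Colour $2$ consists of threes and leaves. If the datum has no leaves, then $3\mid d$, each of the colours $1,3$ has at least three fives, and $g\ge3$.

(a) \emph{One of the two colours, say $3$, has a single five.} Then a leaf exists. If there is one in another colour, use the opening of Case 1 with this five as $\alpha$. Otherwise open with $5,3,L_3,5,3$, reaching $(0,2,3)$, where the next move is an insertion. In both cases this colour has no large block left, and its demand stays at most $2$ afterwards. So charge $2$ cannot occur, and (S3) applies.

From now on both colours have at least two fives.

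(b) \emph{There is a leaf of colour $1$ or $3$}, say $1$. Take $r^0=(0,2,1)$. The moves $5,5,3,L_1$ lead to $(2,1,2)$. The move of row 7, with fives in colours $1,3$ and a three in colour $2$, leads to $(3,0,3)$. Then $3,N^*$ lead to $(1,1,1)$. There is a stretch of odd charge, and the next move is an unmarked $O$. So (S1) applies.

(c) \emph{There is no such leaf, and $g\ge3$.} Open with $5,3,5,N$, reaching $(1,0,3)$ with a stretch of odd charge. If there are leaves, continue with $3,5,L_2,5,3,N$ to $(0,1,2)$. If (S1) does not apply, the walk uses $H$, $G$, $G'$ or $G''$. Since $r_2\le2$ throughout, $H$ leads to a zero entry. In the other three moves, colour $2$ is one of the two colours of equal demand, and in $G''$ it is the colour of the threes. So a $D_2$-strip can be preserved, and (S2) applies.

(d) \emph{There is no such leaf, and $g=2$.} Then there is a leaf $L_2$. From $r^0=(0,2,1)$, the moves $5,5,3$ lead to $(2,2,3)$. Apply $O$ with $(\alpha,\beta,\gamma)=(5,3,5)$, in one of two ways:
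\begin{itemize}
\item mark $\alpha bc$ and $\alpha\beta c$, and put the leaf on $a\gamma$;
\item mark $ab\gamma$ and $\alpha\beta c$, and put the leaf on $\alpha c$.
\end{itemize}
Both have charge $0$ and lead to $(1,0,2)$. Complete them identically. A curve $\lambda$ along the tube through $a\beta c$, $a\beta\gamma$, $\alpha\beta\gamma$ is the same in both surfaces. By \eqref{split}, the parity is $q(\lambda)+q(\kappa)$, where $\kappa$ crosses the core of the handle once and misses $\lambda$ and the closing digon.

In the first surface, take for $\kappa$ the $D_2$-strip through $\alpha c$, with $q=1$. In the second, take the strip through $\alpha b\gamma$, $\alpha bc$, the two triangles of the leaf and two triangles of the handle. It crosses edges of colours $1,3,2,3,2,3$ and has $q=0$. So the parities differ.

\emph{Case 3: $g=2$, or no part equals $3$.} Choose large $\alpha,\beta$ and a block $\gamma$ with either $\gamma\ge\alpha$, or $\gamma=3$ and $\alpha\ge7$. This is possible because Cases 1 and 2 do not apply. Open with $\alpha,\beta,\gamma,H$. The state $(\alpha-5,\beta-4,\gamma-3)$ has distinct entries. Charge $2$ cannot occur, and (S2) applies.

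In the remaining cases $g\ge3$, and the colours can be named so that colour $2$ has a three while colours $1,3$ have large blocks.

\emph{Case 4: for some such naming there are blocks $\alpha\ge7$ and $\gamma\ge5$.} Open with $\alpha,3,\gamma,N,\beta,N^*$, reaching $(\alpha-6,\beta-2,\gamma-4)$. The first mark gives a stretch of odd charge. If further marks occur, (S1) applies. Otherwise the two marked triangles share an edge of colour $2$, and (S2) applies.

Tokens $N$ remain, so this configuration is good unless the state is a permutation of $(1,1,3)$ violating (A3). There are three possibilities for $(\alpha,\beta,\gamma)$.

(a) $(7,3,7)$, with no leaves in colours $1,2$. If there are leaves, exchange colours $1$ and $3$, which makes the configuration good. Otherwise stop before $N^*$, at $(2,2,4)$. The next move is $G$, and (S2) applies.

(b) $(7,5,5)$, with no leaves in colours $1,3$. If there are no leaves, open with $7,5,5,H$, reaching $(2,1,2)$. Then use row 7 with the three of colour $2$. This gives a stretch of odd charge, and (S2) applies.

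If there are leaves, rename the colours and open with $5,7,L_3,5,N$, reaching $(0,3,3)$. If leaves still remain, continue with $\alpha',N^*$ to $(\alpha'-2,1,1)$. There is a stretch of odd charge, and (S3) applies.

(c) $(9,3,5)$. Exchange colours $1$ and $3$, and open with $5,3,9,N,3,\alpha',N$, reaching $(\alpha'-2,0,4)$. There are stretches of odd charge. By (S1) we may assume that there are no further marks.

Exchanging the signs of the two marks replaces the part built by $9,N,3,\alpha',N$ by its mirror image. Let $\lambda$ run along the tube on the axis of this reflection: from the initial vertex of colour $3$ to the first three, then to the nine, then into the later part. Three marked corners lie on this axis. Each moves two triangles to the other side of $\lambda$, so $q(\lambda)$ changes by \eqref{turn}. Reflection preserves $q$ on the complementary genus one piece. By \eqref{split}, the parity changes.

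\emph{Case 5: none of the above.} Colours $1,3$ have fives, and colour $2$ has a three and a large block $\beta$.

If $\beta=5$, remove one five from each colour. By induction on $d$, the smaller datum has a balanced closed walk. Prefix the loop $5,5,5,H$ and apply (S2).

If $\beta\ge7$, all blocks of colours $1,3$ are fives, since Case 4 does not apply. Open with $5,3,5,N,\beta,5,N,5,H$, reaching $(0,\beta-6,2)$. There is a stretch of odd charge, and (S2) applies.
\end{proof}

\subsection{Two profiles $(3^t)$}
\begin{proposition}\label{cubic}
An odd datum $\mu,(3^t),(3^t)$ with $g\ge1$ has realisations of both parities, unless $\mu=(3^t)$ or $\mu=(5,3^{t-2},1)$.
\end{proposition}
\begin{proof}
In the walk of Proposition~\ref{general}, the entries $r_2,r_3$ are at most $2$ and incongruent modulo $3$. So no copy of $\Theta$ is used, and there are $g-1$ handles. For $g\ge3$, (S1) applies.

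For $g\le2$ we use the cubic bipartite graph formed by the edges of colour $1$. Its faces correspond to the parts of $\mu$, a face of degree $k$ having $2k$ sides. By \eqref{turn}, a cycle has $q=1+\frac12(\#\text{left turns}-\#\text{right turns})$.

A \emph{twisted digon} is a pair of parallel edges that does not bound a face. It has $q=1$ and runs beside a $D_2$-strip. To put a \emph{bead} on an edge, divide the edge into three and double the middle part so that it bounds a face. This creates a part $1$ and adds $1$ to the degree of the face on each side. It changes the expression for $q$ exactly on the cycles through that edge.

The graph of $\Theta$ has three edges and one face. With $n_1,n_2,n_3$ beads on its edges, it is odd exactly when $n_1\equiv n_2\equiv n_3 \pmod 2$. Write $[k]=(k,1^{(k-3)/2})$, and let $T_k$ be the realisation of $[k]$ with all beads on one edge. It contains a $D_2$-strip. So if $\mu$ has realisations of both parities containing $D_2$-strips, cross-gluing with $T_k$ gives the same for $\mu\cup[k]$.

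\emph{Genus one.} Here $\mu$ is a union of partitions $[k]$, and by assumption it has at least two leaves. It suffices to treat three cases.
\begin{itemize}
\item \emph{$\mu=[k]$ with $m=(k-3)/2\ge2$.} Compare the bead numbers $(m,0,0)$ with $(m-1,1,0)$ for even $m$, and with $(m-2,1,1)$ for odd $m$.
\item \emph{$[k]\cup[3]$ with $k\ge7$.} Cross-gluing $T_k$ and $T_3$ gives the parity of $T_k$. Putting two beads on one edge of a face of degree $1$ in $T_{k-2}$ gives the parity of $T_{k-2}$, which is opposite.
\item \emph{$[k]\cup[k']$ with $k,k'\ge5$.} Cross-glue two copies of $\Theta$ along $D_2$-strips. The graph is a ring of two twisted digons and two single edges, and each single edge has one of the two faces on both sides. Put $(k-5)/2$ and $(k'-5)/2$ beads on the single edges. Put two more beads on one digon, either on the same edge or one on each edge. The value of $q$ along the ring differs, so the parities differ by \eqref{split}.
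\end{itemize}
In the last two cases all the surfaces contain $D_2$-strips.

\emph{Genus two, with a part $\alpha\ge9$.} Open with $\alpha,3,3,N,3,3,N$, reaching $(\alpha-7,0,1)$. The third and fourth inserted vertices are joined by one edge in the tube and one in the handle. These form a twisted digon, and (S2) applies.

\emph{Genus two, with largest part $7$.} Then $\mu$ arises from $(7,7,1)$ or $(7,5)$ by adding partitions $[k]$. We describe graphs on the vertices $u,v,w,x$ and $1,2,3,4$ by their face boundaries. Consecutive passages between the same two vertices use different edges.

For $(7,7,1)$, take the faces
\[
(x4u3w1v2v1u4),\qquad(v2w3x4x3u1w2),
\]
and put a bead on $u1$ or on $u3$. The twisted digons $x4$ and $v2$ are dual to the disjoint cycles $x4u3$ and $v2w1$. The parity is therefore $q(x4u3)+q(v2w1)$, which differs for the two choices.

For $(7,5)$, take
\begin{align*}
Y_1&\colon\ (x4u2v3x4x3w1u4),\quad(u1v2w3v1w2),\\
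Y_0&\colon\ (x4u2w1v3w2v1u4),\quad(v2u1w3x4x3).
\end{align*}
In both, the edges $v1$ and $w2$ each occur twice in one face, five steps apart and interlaced. The two curves through the centre of this face and across these edges meet once, and both have $q=1+\frac12(3-5)=0$. The complementary pair consists of the twisted digon $x4$ and the cycle $x4u2v3$. The left and right turns of this cycle differ in number by $4$ in $Y_1$ and by $2$ in $Y_0$. So $Y_1$ is odd and $Y_0$ is even.

\emph{Genus two, with $\mu=(5^m,3^j,1^{m-3})$.} For $m\ge5$, take the realisation of $(5,5,5)$ given by its walk. Cross-glue it along the base strip with the two genus one realisations of the rest of $\mu$.

For $m=3,4$, let $K$ be the piece of $Y_1$ obtained by deleting $x$ and $4$ and keeping half-edges at $u$ and $3$. Splicing $K$ into an edge adds $2$ to the degree of the face on each side and creates a face of degree $5$. In this face, the triangles on the paths $1v2w$ and $v1w2$ form an $S$-strip, which crosses the cycle $u2v1$ once.
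\begin{itemize}
\item For $m=3$, take a torus made of two $S$-strips, and splice $K$ into an edge crossed by one of them.
\item For $m=4$, take a circle on the sphere carrying two copies of $K$ and one bead.
\end{itemize}
In each case there are two independent $S$-strips, so both parities occur. The $j$ threes are added by cross-gluing copies of $\Theta$ along $S$-strips.
\end{proof}

\section{Proofs of the main theorems}\label{secmain}

\subsection{Target of genus $0$}
Two covers with a common profile $\nu$ can be glued along the circles over a small loop around the corresponding branch points. If $\nu$ is odd, these circles have $q=0$, and the parities add.

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{The exceptions.} Serre's formula \cite{Ser} states that $p(f)+\sum(e^2-1)/8$, summed over all local degrees $e$, is even exactly when the odd-order lifts of the local monodromies to the spin group have product $1$. For $d=3$ the monodromy group has order $3$, so $p(f)\equiv n\equiv g$. Cyclic triple covers exist for every $n\ge2$.

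In cases (2) and (3), $f^*\eta$ is the square of a section of $\theta_f^{3}\cong\theta_f$ of order $(e-3)/2$ at a point of local degree $e$. Its divisor is $0$ in case (2), and a difference of two distinct points in case (3). So $\theta_f$ is trivial in the first case and non-trivial in the second. This is the spin form of the holonomy obstruction of \cite{IKRSS}.

In case (4), let $\sigma_1,\dots,\sigma_4$ be the monodromies. Suppose first that the $3$-cycle $\sigma_1$ meets both cycles of $\sigma_2$. Then $\sigma_1\sigma_2$ has type $(4,2)$ or $(5,1)$. The first type is excluded by Theorem~\ref{classical}(b). The second occurs, and gives a sphere glued to an even torus.

If $\sigma_1$ is a cycle of $\sigma_2$, the cover is glued from a sphere and two odd tori. If it is the inverse of such a cycle, then $\sigma_3\sigma_4$ is a $3$-cycle supported on a cycle of $\sigma_2$. By the computation above it is also supported on a cycle of $\sigma_3$, so the cover is disconnected. Hence all realisations are even.

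\emph{Existence.} For $n=3$, use Propositions~\ref{general} and~\ref{cubic}. Let $n\ge4$ and $d\ge4$, and argue by induction on $n$. Order the even numbers $v_i=v(\mu_i)$ increasingly.

\emph{Step 1.} Suppose that $d$ is even and the profiles split into two groups, each with $\sum v_i\ge d$ and neither equal to the pair $(3,3),(3,3)$. By Theorem~\ref{classical}(b), each group together with $(d-2,2)$ is realisable. Glue the two covers. Lemma~\ref{switch}(b) gives both parities.

\emph{Step 2.} Suppose $v_1+v_2\ge d$. If $d$ is odd, then $\mu_1,\mu_2,(d)$ is realisable, and $(d),\mu_3,\dots,\mu_n$ has positive genus and is not exceptional. Glue and use induction.

If $d$ is even, Step 1 applies unless $d=6$ and two profiles equal $(3,3)$. In that case, for $g\ge3$, replace these two by a single $(3,3)$. The new datum is realisable by induction. To recover the original one, glue in either a torus realising $(3,3),(3,3),(3,3)$ or two copies of $\Theta$. This gives both parities. For $g\le2$ we have $(v_i)=(2,4,4,4)$, and Step 1 applies after regrouping, except in case (4).

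\emph{Step 3.} Suppose $v_1+v_2<d$. Use Theorem~\ref{classical}(c) to replace $\mu_1,\mu_2$ by one odd profile, without changing the genus. We are done by induction unless the new datum is exceptional.

If it is (4), then $(v_i)=(2,2,2,4,4)$ and Step 1 applies. If it is (2) or (3), then $n=4$ and $v_1+v_2=v_3=v_4=2d/3$. For $v_1<d/3$, merge $\mu_1$ with $\mu_3$ instead, which gives a non-exceptional datum. For $v_1=d/3$, the degree is even, and Step 1 applies to the groups $\{\mu_1,\mu_3\}$ and $\{\mu_2,\mu_4\}$.
\end{proof}

\subsection{Targets of higher genus}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Cut $X$ along $h$ disjoint curves $\delta_1,\dots,\delta_h$ with planar complement. Any realisation over $\PP$ of
\[
\mu_1,\dots,\mu_n,\nu_1,\nu_1,\dots,\nu_h,\nu_h
\]
glues to a connected cover of $X$. Taking all $\nu_i=(d)$ proves existence, by Theorem~\ref{classical}(a).

Suppose that $(X,\theta)$ is not an odd torus. Then $\delta_1$ can be chosen of odd index. Keep $\nu_i=(d)$, except that we take $\nu_1=(d-1,1)$ when $d$ is odd. Theorem~\ref{classical} gives a realisation, unless $h=1$, $n=0$ and $d$ is odd. Lemma~\ref{switch}(b) then gives both parities. In the excluded case, $f^*\theta$ has norm $\theta^d\cong\theta$, so it is non-trivial and even.

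On an odd torus, $\theta_f$ is trivial for $g=1$, and effective of degree $1$ for $g=2$. It is odd in both cases. Let $g\ge3$. Every component over $\delta_1$ has $q=1$. By Lemma~\ref{switch}(a), it suffices to realise the datum over $\PP$ for some $\nu_1$ with a repeated part.

For even $d$, take $\nu_1=(d/2,d/2)$ and use Theorem~\ref{classical}(b). For odd $d$, take $\nu_1=(d-2,1,1)$. The datum over $\PP$ then has genus $g-3$, so Theorem~\ref{thmA} applies for $g\ge4$. Cyclic covers handle $d=3$.

It remains to treat $g=3$ and odd $d\ge5$. Take a cycle on $d-4$ letters and its inverse. Insert new letters $x,y$ into the first and $x',y'$ into the second. If all four go into the same gap, the product is a $5$-cycle. If $x,x'$ go into one gap and $y,y'$ into another, the product has type $(3,3,1^{d-6})$. Both pairs are transitive. Since a $5$-cycle is a product of two $3$-cycles, this covers all data with $\sum v(\mu_i)=4$.
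\end{proof}

\subsection{Application: Tropical spin covers}
Let $(\pi,s,s_B)$ be a tropical spin cover in the sense of \cite{CH}, unramified away from the ends. Each vertex $v$ of the source carries an odd local datum. The multiplicity is a non-zero number times a product over these vertices. The factor at $v$ is the weighted number of connected covers with this datum, target parity $s_B(\pi(v))$ and parity $s(v)$. Theorems~\ref{thmA} and~\ref{thmB} therefore give the following.

\begin{corollary}\label{cortrop}
The multiplicity of $(\pi,s,s_B)$ is non-zero if and only if
\begin{enumerate}[(i)]
\item the local datum at each vertex of genus $0$ is realisable,
\item $s(v)=s_B(\pi(v))$ at each vertex of local degree $1$, and
\item $s(v)$ is the stated parity at each vertex whose local datum is an exception in Theorem~\ref{thmA} or~\ref{thmB}.
\end{enumerate}
At all other vertices of positive genus, the value of $s$ is unconstrained.
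\end{corollary}

\end{document}
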